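\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{ntn}[theorem]{Notation}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\sh}{sh}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gr}{\mathfrak{G}}

\title{Counting conjugacy classes in groups acting on rooted trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F69, 20E08, 20E45, 05D05}
\keywords{conjugacy growth, Grigorchuk group, contracting groups, automorphic growth}

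\begin{document}

\begin{abstract}
Guba and Sapir asked for the conjugacy growth of the Grigorchuk group and of similar groups. We show that the first Grigorchuk group has conjugacy growth \(\exp(n^{\theta+o(1)})\), where \(\theta=0.7674\ldots\) is the exponent of its standard growth. The previous lower bound was \(\exp(n^{1/2})\). The same estimate holds for its automorphic growth. More generally, we prove that conjugacy growth and standard growth have the same exponents in every finitely generated subgroup of a contracting self-similar group, and in every Grigorchuk group \(G_\omega\).
\end{abstract}

\maketitle

\section{Introduction}

The \emph{conjugacy growth function} \(\xi_G\) of a finitely generated group \(G\) records how many conjugacy classes have a representative of length at most \(n\). It was introduced by Babenko \cite{Babenko}, and is bounded above by the standard growth function \(\beta_G\). The two are both exponential for soluble and linear groups that are not virtually nilpotent \cite{BC,BCLM}, and for groups with a non-degenerate hyperbolically embedded subgroup \cite{HO}. In general they can be far apart: up to equivalence, every non-decreasing function that is at most exponential is a conjugacy growth function \cite{HO}.

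Much less is known for groups of intermediate growth. Guba and Sapir \cite[Section 2]{GS} posed the problem of computing the conjugacy growth of the Grigorchuk groups and their relatives. For the first Grigorchuk group \(\Gr\), the best bounds we know of are
\[
  \exp(n^{1/2})\preccurlyeq \xi_{\Gr}\preccurlyeq \exp(n^{\theta}),
  \qquad \theta=\frac{\log 2}{\log\lambda}=0.7674\ldots,
\]
where \(\lambda\) is the positive root of \(x^3-x^2-2x-4\). The lower bound is due to Fink \cite{Fink}, and the upper bound is Bartholdi's bound for the standard growth \cite{Bartholdi}. Erschler and Zheng \cite{EZ} later showed that \(\theta\) is the exponent of \(\beta_{\Gr}\), by a random walk argument which counts elements rather than classes. We close the gap between the two exponents for conjugacy growth. The result also covers the automorphic growth function \(\alpha_G\) of Elliott, Evetts and Levine \cite{EEL}, which counts orbits of \(\Aut(G)\).

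\begin{theorem}[Theorem \ref{thm:grig} and Corollary \ref{cor:exact}]
The first Grigorchuk group satisfies
\[
  \lim_{n\to\infty}\frac{\log\log\xi_{\Gr}(n)}{\log n}
  =\lim_{n\to\infty}\frac{\log\log\alpha_{\Gr}(n)}{\log n}=\theta .
\]
Moreover, if one of \(\alpha_{\Gr}\), \(\xi_{\Gr}\) and \(\beta_{\Gr}\) is equivalent to \(\exp(n^\theta)\), then all three are.
\end{theorem}

We do not determine the equivalence class of \(\xi_{\Gr}\). To our knowledge that of \(\beta_{\Gr}\) is also unknown, and the last sentence of the theorem says that removing the \(o(1)\) from the exponent is the same problem for the two functions.

The equality of exponents holds in a large class of groups, including many whose standard growth has not been computed. No branching or transitivity assumption is needed.

\begin{theorem}[Theorem \ref{thm:shallow}]
Let \(G\) be a finitely generated subgroup of a contracting self-similar group, or one of the Grigorchuk groups \(G_\omega\). There is a constant \(C\) such that for all \(n\geq 4\),
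\[
  2^{-C\sqrt{\log n\,\log\log n}}\,\log\beta_G(n)\;\leq\;\log\xi_G(n)\;\leq\;\log\beta_G(n).
\]
\end{theorem}

This applies to all groups generated by bounded automata, and to the iterated monodromy groups of post-critically finite rational maps. For groups as in the theorem that act on the binary tree, it gives a conjugacy version of Gromov's theorem: either the group is virtually nilpotent, or its conjugacy growth is at least \(\exp(n^{1/2-o(1)})\) (Corollary \ref{cor:gap}).

Both theorems come from a statement about arbitrary finite sets of automorphisms of the \(d\)-regular rooted tree \(X^*\). The following is a simplified form of it.

\begin{theorem}[Theorem \ref{thm:sets}]
For all \(d\geq2\), \(q\geq 1\) and \(\epsilon>0\) there is \(c>0\) with the following property. Let \(S\subseteq\Aut(X^*)\) be a set of size \(2^L\geq2\) whose elements have, between them, at most \(q\) different sections on level \(j\). Then \(SS^{-1}\) meets at least \(2^{cL(L/d^j)^\epsilon}\) conjugacy classes of \(\Aut(X^*)\).
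\end{theorem}

The strategy is taken from the proof in \cite[Section 7]{EEL} that Thompson's group \(V\) has exponential automorphic growth. There, a whole ball is encoded, at linear cost in length, by elements that can be told apart from their dynamics around periodic points in the Cantor space. The periodic orbits carry numerical tags (their periods) which stop a conjugator from permuting them. The number of orbits is thereby bounded below by the standard growth, whatever that may be. This feature matters for \(\Gr\), whose balls have no usable description.

The encoding of \cite{EEL} needs attracting and repelling points, which tree automorphisms do not have. We use instead the fixed points of \(xy^{-1}\), with \(x\) and \(y\) in a ball, and we tag a vertex with the number of fixed points beneath it. We then find a set of vertices on which there are far more possible taggings than there are ways for a conjugator to move the vertices. The taggings are counted using tools from extremal combinatorics: the ordered version of the Sauer--Shelah lemma due to Anstee, R\'onyai and Sali \cite{ARS}, and a several-variable form of Delsarte's bound for codes with few distances \cite{Delsarte}. The use of standard monomials for problems of this kind is well established; see \cite{ARS,MR}.

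Section \ref{sec:basic} fixes notation, and Section \ref{sec:found} contains the combinatorial lemmas. These are applied to sets of tree automorphisms in Section \ref{sec:sets}. Contracting groups and the groups \(G_\omega\) are treated in Section \ref{sec:contracting}, and the first Grigorchuk group in Section \ref{sec:grig}.

\section{Basic definitions}\label{sec:basic}

We first set out our conventions.

\begin{ntn}
Logarithms are to base \(2\), and groups act on the right. Throughout, \(X\) is an alphabet of size \(d\geq2\). The set \(X^*\) of finite words is a rooted tree with \(j\)th level \(X^j\), and we order each level lexicographically. A vertex \(w\) is \emph{below} \(v\) if \(v\) is a prefix of \(w\). For real \(\kappa\geq2\) we put
\[
  \Lambda(\kappa)=2^{\sqrt{\kappa\log\kappa}}.
\]
This function is increasing, and \(\kappa\leq\Lambda(\kappa)=2^{o(\kappa)}\). For each \(C\geq1\) there is \(C'\) such that \(\Lambda(C\kappa)\leq\Lambda(\kappa)^{C'}\) for all \(\kappa\geq 2\).
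\end{ntn}

\begin{dfn}
Let \(G\) be a group with a fixed finite symmetric generating set. Write \(|g|\) for word length and \(B(n)\) for the ball of radius \(n\). We let \(\beta_G(n)=|B(n)|\). We let \(\xi_G(n)\) and \(\alpha_G(n)\) be the numbers of conjugacy classes and of \(\Aut(G)\)-orbits, respectively, that meet \(B(n)\).

For non-decreasing functions, \(f\preccurlyeq g\) means that there is a positive integer \(C\) with \(f(n)\leq Cg(Cn+C)+C\) for all \(n\). We call \(f\) and \(g\) \emph{equivalent} if \(f\preccurlyeq g\preccurlyeq f\). The \emph{lower} and \emph{upper exponents} of \(f\) are the lower and upper limits of \(\log\log f(n)/\log n\).
\end{dfn}

The equivalence classes and exponents of these three functions do not depend on the generating set. All our groups will be groups of automorphisms of \(X^*\).

\begin{dfn}
The \emph{section} of \(g\in\Aut(X^*)\) at \(v\in X^*\) is the automorphism \(g|_v\) defined by \((vw)^g=v^g\,w^{g|_v}\). Thus \((gh)|_v=g|_v\,h|_{v^g}\). For a finitely generated group \(G\leq\Aut(X^*)\), we let \(\tau_G(n)\) be the number of conjugacy classes of \(\Aut(X^*)\) that meet \(B(n)\).
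\end{dfn}

\begin{rmk}\label{rmk:compare}
We always have \(\tau_G\leq\xi_G\leq\beta_G\). If every automorphism of \(G\) is induced by conjugation in \(\Aut(X^*)\), then also \(\tau_G\leq\alpha_G\leq\xi_G\). It will therefore be enough to bound \(\tau_G\) from below.
\end{rmk}

The fixed points of \(xy^{-1}\) are the points at which \(x\) and \(y\) agree. This suggests the following notion, which makes sense for arbitrary functions.

\begin{dfn}
Let \(Q\) and \(W\) be finite sets. The \emph{agreement set} of \(x,y\in Q^W\) is
\[
  E(x,y)=\{w\in W: x_w=y_w\}.
\]
The \emph{shape} of a subset of \(X^j\) is its orbit under \(\Aut(X^*)\). For \(A\subseteq Q^{X^j}\), we write \(\sh(A)\) for the number of different shapes of the sets \(E(x,y)\) with \(x,y\in A\).
\end{dfn}

\section{Foundational lemmas}\label{sec:found}

In this section \(W\) is a totally ordered set of size \(N\), and \(Q\) is a set of size \(q\). We show that a large subset of \(Q^W\) contains a very regular one, and that a regular set has agreement sets of many different sizes in several intervals at once. The tree only appears in the final lemma, which chooses the intervals.

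We start with an estimate for the sum
\[
  F(N,b)=\sum_{i=0}^{b}\binom{N}{i}q^i .
\]

\begin{lemma}\label{lem:binom}
If \(0<a\leq qN\) and \(2^a\leq F(N,b)\), then \(b\geq \dfrac{a}{2\log(4qN/a)}\).
\end{lemma}

\begin{proof}
Let \(y=4qN/a\geq4\). Then
\[
  2^a\leq F(N,b)\leq y^b(1+q/y)^N\leq y^b\,2^{2qN/y}=y^b\,2^{a/2},
\]
and we take logarithms.
\end{proof}

\begin{dfn}
Let \(I\subseteq W\). A non-empty set \(A\subseteq Q^W\) is \emph{\(I\)-regular} if the following holds for all \(x\in A\) and \(w\in W\). The elements of \(A\) that agree with \(x\) at all positions before \(w\) take exactly two values at \(w\) if \(w\in I\), and exactly one value if \(w\notin I\).
\end{dfn}

\begin{rmk}\label{rmk:regular}
Let \(A\) be \(I\)-regular. Then \(|A|=2^{|I|}\). The first position at which two elements of \(A\) differ lies in \(I\). So for \(x\in A\), the value \(x_w\) is determined by the values \(x_z\) with \(z\in I\) and \(z\leq w\). If \(I'\subseteq I\), then keeping just one of the two options at each position of \(I\setminus I'\) gives an \(I'\)-regular subset of \(A\).
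\end{rmk}

The next lemma is a version for larger alphabets of the order shattering lemma of \cite{ARS}. The proof is the usual induction.

\begin{lemma}\label{lem:shatter}
Let \(A\subseteq Q^W\) be non-empty, and let \(k\) be the largest size of a set \(I\) such that \(A\) has an \(I\)-regular subset. Then \(|A|\leq F(N,k)\).
\end{lemma}

\begin{proof}
The case \(N=0\) is clear. Otherwise let \(w\) be the last element of \(W\). Let \(A_1\) be the set of restrictions of elements of \(A\) to \(W\setminus\{w\}\), and let \(A_2\subseteq A_1\) consist of those with at least two extensions in \(A\). Then \(|A|\leq|A_1|+q|A_2|\).

An \(I\)-regular subset of \(A_1\) lifts to an \(I\)-regular subset of \(A\), by choosing one extension of each element. An \(I\)-regular subset of \(A_2\) lifts to an \((I\cup\{w\})\)-regular subset of \(A\), by choosing two. By induction, and with the convention \(F(N-1,-1)=0\), we obtain
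\[
  |A|\leq F(N-1,k)+qF(N-1,k-1)=F(N,k).\qedhere
\]
\end{proof}

We now come to the source of our tags. The argument is an adaptation of the linear algebra proof of Delsarte's bound.

\begin{lemma}\label{lem:tags}
Let \(W_1<W_2<\dots<W_m\) be disjoint intervals of \(W\). Let \(I\) consist of exactly \(r\) points from each of them, and let \(A\subseteq Q^W\) be \(I\)-regular. For \(x,y\in A\) put
\[
  K_i(x,y)=|E(x,y)\cap W_i|.
\]
Then there are integers \(e_1,\dots,e_m\in[0,r]\) such that
\begin{enumerate}
  \item \(2^{mr}\leq F(N,e_1+\dots+e_m)\);
  \item for every \(J\subseteq\{1,\dots,m\}\), the vector \((K_i(x,y))_{i\in J}\) takes at least \(\prod_{i\in J}(e_i+1)\) values on \(A\times A\).
\end{enumerate}
\end{lemma}

\begin{proof}
Take a variable \(t_{w,a}\) for each \(w\in W_1\cup\dots\cup W_m\) and \(a\in Q\). We regard polynomials in these variables as real functions on \(A\), where \(t_{w,a}(x)\) is \(1\) if \(x_w=a\) and \(0\) otherwise. The \emph{multidegree} of a monomial is the vector in \(\N^m\) whose \(i\)th entry is its degree in the variables with \(w\in W_i\). Order \(\N^m\) by comparing the last entry at which two vectors differ. Order the monomials by multidegree, breaking ties with a fixed lexicographic order. This is a well-order, and it is preserved by multiplication.

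Call a monomial \emph{standard} if, as a function on \(A\), it is not a linear combination of smaller monomials. A multiple of a non-standard monomial is non-standard, so all divisors of a standard monomial are standard. The monomials span \(\R^A\), as an element of \(A\) is determined by its values on \(I\). Hence the standard monomials form a basis of \(\R^A\), and there are \(2^{mr}\) of them. Let \(e=(e_1,\dots,e_m)\) be the multidegree of a standard monomial of largest total degree.

On \(A\) we have \(t_{w,a}^2=t_{w,a}\), and \(t_{w,a}t_{w,b}=0\) for \(a\neq b\). So a standard monomial involves each position \(w\) at most once. There are at most \(F(N,e_1+\dots+e_m)\) such monomials of total degree at most \(e_1+\dots+e_m\), which gives (1).

We next show that \(e_i\leq r\). Let \(\mu\) be a monomial, let \(\mu_i\) be its factor in the variables of \(W_i\), and suppose that \(\mu_i\) has degree greater than \(r\). By Remark \ref{rmk:regular}, the value \(\mu_i(x)\) depends only on the restriction of \(x\) to \(I_i=I\cap(W_1\cup\dots\cup W_i)\). Thus \(\mu_i\) agrees on \(A\) with a linear combination of monomials \(\prod_{w\in I_i}t_{w,a_w}\). Substituting this into \(\mu\) lowers the \(i\)th entry of the multidegree to \(r\), and leaves the later entries unchanged. So \(\mu\) is not standard.

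It remains to prove (2). Let \(D=\{f\in\N^m: f_i\leq e_i\text{ for all }i\}\), and for \(f\in D\) put \(K^f=\prod_iK_i^{f_i}\). Since \(K_i(x,y)=\sum_{w\in W_i}\sum_{a\in Q}t_{w,a}(x)t_{w,a}(y)\), we have
\[
  K^f(x,y)=\sum_{\mu\text{ of multidegree }f}c_\mu\,\mu(x)\mu(y),\qquad\text{with every }c_\mu>0 .
\]
We claim that the functions \(K^f\), for \(f\in D\), are linearly independent on \(A\times A\). Suppose that \(\sum_{f\in D}\lambda_fK^f=0\) is a non-trivial relation, and let \(h\) be the largest index with \(\lambda_h\neq0\). Let \(U\leq\R^A\) be the span of the monomials of multidegree smaller than \(h\). By taking a divisor, we find a standard monomial \(\nu\) of multidegree \(h\), and then \(\nu\notin U\). Choose a linear functional \(\phi\) on \(\R^A\) that vanishes on \(U\) but not on \(\nu\). Applying \(\phi\otimes\phi\) to the relation gives
\[
  \lambda_h\sum_{\mu\text{ of multidegree }h}c_\mu\,\phi(\mu)^2=0 .
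\]
The sum is positive, and this contradiction proves the claim.

There are \(\prod_{i\in J}(e_i+1)\) elements \(f\in D\) supported on \(J\). The corresponding \(K^f\) are linearly independent functions of the vector \((K_i)_{i\in J}\), so this vector takes at least that many values.
\end{proof}

When \(W=X^j\), our intervals will be the sets of leaves below certain vertices. A set of vertices at the ends of long unbranched paths can be moved in very many ways, so we select a level just above which the relevant subtree branches at a definite rate.

\begin{lemma}\label{lem:level}
Let \(r,s\geq2\) be integers, let \(N=d^j\), and let \(I\subseteq X^j\) with \(|I|\geq r\). Then there is a set \(Y\) of \(m\geq1\) vertices, all on the same level, such that
\begin{enumerate}
  \item every vertex of \(Y\) has at least \(r\) elements of \(I\) below it;
  \item \(|I|\leq 2sd\cdot mr\,\bigl(N/(mr)\bigr)^{1/s}\);
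  \item if \(\Theta\geq8\), and \(J\subseteq Y\) has \(|J|\geq m/\Theta\), then the elements of \(\Aut(X^*)\) have at most \(\Theta^{2s|J|\log d}\) different restrictions to \(J\).
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex \emph{heavy} if at least \(r\) elements of \(I\) lie below it, and let \(n_l\) be the number of heavy vertices on level \(l\). The root is heavy, no vertex of \(X^j\) is heavy, and prefixes of heavy vertices are heavy. Choose \(i\) to maximise \(n_id^{-i/s}\), and let \(Y\) be the set of heavy vertices on level \(i\). Then (1) holds, and
\begin{equation}\label{eq:levels}
  n_l\leq m\,d^{(l-i)/s}\qquad\text{for all }l .
\end{equation}
We will use the bound \(\sum_{u\geq0}2^{-u/s}\leq2s\), which follows from \(1-2^{-x}\geq x/2\) for \(x\in[0,1]\).

(2): Each element of \(I\) lies below a non-heavy child of a heavy vertex, so \(|I|\leq dr\sum_ln_l\). We have \(n_l=0\) unless \(d^l\leq N/r\), and we have \(m\leq d^i\). Summing \eqref{eq:levels} now gives
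\[
  \sum_ln_l\leq 2s\,m\,d^{-i/s}(N/r)^{1/s}\leq 2s\,m\bigl(N/(mr)\bigr)^{1/s}.
\]

(3): By \eqref{eq:levels}, the elements of \(J\) have at most \(\min(|J|,m2^{-u/s})\) prefixes on level \(i-u\). Their total number of prefixes is therefore at most
\[
  |J|\sum_{u\geq0}\min\bigl(1,\Theta2^{-u/s}\bigr)\leq|J|\,(s\log\Theta+1+2s)\leq 2s|J|\log\Theta .
\]
Once the image of a vertex under an automorphism is known, there are at most \(d\) possibilities for the image of each of its children. So there are at most \(d^{2s|J|\log\Theta}=\Theta^{2s|J|\log d}\) restrictions to \(J\).
\end{proof}

\section{Finite sets of tree automorphisms}\label{sec:sets}

A large set of tree automorphisms can lie inside a single conjugacy class. In this section we show that its set of quotients is nevertheless spread over many classes. We first combine the lemmas above to count shapes.

\begin{proposition}\label{prop:shapes}
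There is a constant \(C\), depending only on \(d\), with the following property. Let \(|Q|=q\), let \(A\subseteq Q^{X^j}\) have size \(2^L\geq2\), and let \(\kappa=\log(4qd^j/L)\). Then \(\kappa\geq2\) and
\[
  \log\sh(A)\geq L\,\Lambda(\kappa)^{-C}.
\]
\end{proposition}

\begin{proof}
Put \(N=d^j\). As \(L\leq N\log q\leq qN\), we have \(\kappa\geq2\). Define
\[
  s=\Bigl\lceil\sqrt{\kappa/\log\kappa}\,\Bigr\rceil,\qquad \Theta=\lceil20d\kappa\rceil,\qquad r=\Theta^{2sd},
\]
and note that \(2\leq s\leq\kappa\). We will show that
\begin{equation}\label{eq:goal}
  \log\sh(A)\geq\frac{L}{s\,\Theta^2\,r\,2^{\Theta/s}} .
\end{equation}
This suffices, since \(s\log\Theta\) and \(\Theta/s\) are both bounded by multiples of \(\sqrt{\kappa\log\kappa}\), with constants depending only on \(d\).

By Lemmas \ref{lem:shatter} and \ref{lem:binom}, the set \(A\) has an \(I\)-regular subset for some \(I\subseteq X^j\) with \(|I|\geq L/(2\kappa)\). We have \(\sh(A)\geq2\), because \(E(x,y)=X^j\) precisely when \(x=y\). If \(|I|<r\), then \(L<2\kappa r\), and \eqref{eq:goal} follows. So assume that \(|I|\geq r\).

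Let \(Y=\{v_1<\dots<v_m\}\) be given by Lemma \ref{lem:level}. Note that \(mr\leq N\), and put \(\kappa'=\log(4qN/(mr))\). Part (2) of that lemma gives
\begin{equation}\label{eq:mass}
  L\leq 4sd\kappa\cdot mr\cdot2^{\kappa'/s}.
\end{equation}
Dividing by \(4qN\), and using \(2\leq s\leq\kappa\), we get \(2^{-\kappa}\leq4d\kappa^2\,2^{-\kappa'/2}\). Hence
\[
  \kappa'\leq2(\kappa+2+\log d+2\log\kappa)\leq(8+\log d)\kappa\leq5d\kappa\leq\Theta/4 .
\]
Putting this back into \eqref{eq:mass} shows that
\begin{equation}\label{eq:m}
  m\geq\frac{L}{s\,\Theta\,r\,2^{\Theta/s}} .
\end{equation}

Let \(W_i\) be the interval of \(X^j\) consisting of the vertices below \(v_i\). Form \(I'\subseteq I\) by choosing \(r\) points of \(I\) in each \(W_i\). By Remark \ref{rmk:regular}, \(A\) has an \(I'\)-regular subset, and we let \(e_1,\dots,e_m\) be the integers that Lemma \ref{lem:tags} provides for it. By Lemma \ref{lem:binom},
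\[
  e_1+\dots+e_m\geq\frac{mr}{2\kappa'}\geq\frac{2mr}{\Theta}.
\]
Let \(J=\{i:e_i\geq r/\Theta\}\). As each \(e_i\) is at most \(r\), the sum above is at most \(|J|r+mr/\Theta\). Thus \(|J|\geq m/\Theta\).

Define the \emph{tagging} of a set \(E\subseteq X^j\) to be \((|E\cap W_i|)_{i\in J}\). By Lemma \ref{lem:tags}(2), the agreement sets of \(A\) have at least \((r/\Theta)^{|J|}\) different taggings. On the other hand, if \(g\in\Aut(X^*)\), then \(|E^{g^{-1}}\cap W_i|\) is the number of elements of \(E\) below \(v_i^g\). For fixed \(E\), the tagging of \(E^{g^{-1}}\) therefore depends only on the restriction of \(g\) to \(\{v_i:i\in J\}\). By Lemma \ref{lem:level}(3), the sets of any one shape have at most \(\Theta^{2s|J|\log d}\) taggings. Since \(d-\log d\geq1\), we conclude that
\[
  \sh(A)\geq\Theta^{(2sd-1-2s\log d)|J|}\geq2^{|J|}\geq 2^{m/\Theta}.
\]
Together with \eqref{eq:m}, this proves \eqref{eq:goal}.
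\end{proof}

To turn shapes into conjugacy invariants, we concentrate on a single level of the tree.

\begin{theorem}\label{thm:sets}
There is a constant \(C\), depending only on \(d\), with the following property. Let \(S\subseteq\Aut(X^*)\) have size \(2^L\geq2\), and suppose that \(\{x|_v:x\in S,\ v\in X^j\}\) has at most \(q\) elements. Let \(\kappa=\log(18\,d!\,q\,d^j/L)\). Then \(\kappa\geq2\), and the number \(M\) of conjugacy classes of \(\Aut(X^*)\) that meet \(SS^{-1}\) satisfies
\[
  \log M\geq L\,\Lambda(\kappa)^{-C}.
\]
\end{theorem}

\begin{proof}
Let \(x\in S\). For \(l<j\), let \(x^{(l)}\colon X^l\to\Sym(X)\) send \(v\) to the permutation of \(X\) induced by \(x|_v\). Let \(x^{(j)}\) send \(v\in X^j\) to \(x|_v\). The functions \(x^{(0)},\dots,x^{(l-1)}\) determine the action of \(x\) on \(X^l\), and \(x^{(0)},\dots,x^{(j)}\) determine \(x\).

Let \(2^{L_l}\) be the greatest number of different functions \(x^{(l)}\) arising from a subset of \(S\) on which \(x^{(0)},\dots,x^{(l-1)}\) do not vary. Then \(L\leq L_0+\dots+L_j\). Since \(\sum_{u\geq1}u^{-2}<2\), there is \(l\) such that
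\[
  L_l\geq\frac{L}{2u^2},\qquad\text{where }u=j-l+1 .
\]
Let \(S'\) be a subset attaining \(L_l\), and let \(A=\{x^{(l)}:x\in S'\}\). We view the elements of \(A\) as functions from \(X^l\) to a set of size \(d!\,q\). As \(L_l>0\), we have \(|A|\geq2\).

For \(g\in\Aut(X^*)\), define \(\Phi(g)\subseteq X^l\) as follows. If \(l<j\), it consists of the vertices all of whose children are fixed by \(g\). If \(l=j\), it consists of the vertices \(v\) such that \(g\) fixes every vertex below \(v\). In both cases \(\Phi(h^{-1}gh)=\Phi(g)^h\), so the shape of \(\Phi(g)\) is a conjugacy invariant. Any \(x,y\in S'\) act in the same way on \(X^l\), and so \(\Phi(xy^{-1})=E(x^{(l)},y^{(l)})\). Hence \(M\geq\sh(A)\).

Let \(\kappa_A=\log(4\,d!\,q\,d^l/L_l)\) be the parameter of \(A\) in Proposition \ref{prop:shapes}. Since \(d^l\leq2^{1-u}d^j\) and \(u^22^{1-u}\leq9/4\), we have
\[
  4\leq2^{\kappa_A}\leq\tfrac49\,u^22^{1-u}\,2^{\kappa}\leq2^\kappa .
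\]
Thus \(2\leq\kappa_A\leq\kappa\) and \(2^u/u^2\leq2^\kappa\). As \(u^2\leq5\cdot2^{u/2}\), the latter gives \(u\leq2\kappa+5\leq5\kappa\). Therefore \(L_l\geq L/(50\kappa^2)\geq L\Lambda(\kappa)^{-8}\), and the result follows from Proposition \ref{prop:shapes}.
\end{proof}

The form given in the introduction follows, since \(\Lambda(\kappa)=2^{o(\kappa)}\). The factor \(\Lambda(\kappa)^{-C}\) cannot be replaced by a constant.

\begin{ex}\label{ex:odometer}
Let \(g\) be the adding machine on the binary tree, which acts on the \(2\)-adic integers by \(z\mapsto z+1\). Let \(S=\{g^i:0\leq i<2^j\}\). The sections on level \(j\) are \(1\) and \(g\), so \(L=j\) and \(\kappa=j-\log j+O(1)\). Multiplication by an odd integer is a tree automorphism, so the conjugacy class of \(g^i\) depends only on the \(2\)-adic valuation of \(i\). Hence \(M\leq j+1\), and \(\log M=O(L\log\kappa/\kappa)\).
\end{ex}

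\section{Contracting groups}\label{sec:contracting}

Theorem \ref{thm:sets} is effective for groups in which the sections of a ball become few after a small number of levels. We give this property a name, and then verify it for the groups in the introduction.

\begin{dfn}
A finitely generated group \(G\leq\Aut(X^*)\) is \emph{shallow} if there is a constant \(C\) such that, for every \(n\geq2\), there is \(j\leq C\log n\) for which \(\{g|_v:g\in B(n),\ v\in X^j\}\) has at most \(n^C\) elements.
\end{dfn}

Recall that \(H\leq\Aut(X^*)\) is \emph{self-similar} if it contains the sections of all its elements. It is moreover \emph{contracting} if there is a finite set \(\mathcal N\subseteq H\) such that, for each \(h\in H\), we have \(h|_v\in\mathcal N\) for all sufficiently long \(v\). Groups generated by bounded automata are contracting, as are the iterated monodromy groups of post-critically finite rational maps; see \cite{Nekrashevych}. The following halving argument is standard.

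\begin{lemma}\label{lem:contracting}
Every finitely generated subgroup \(G\) of a contracting self-similar group is shallow.
\end{lemma}

\begin{proof}
Let \(P\) be the union of \(\mathcal N\), the generating set of \(G\), and \(\{1\}\). Choose \(j_0\) such that the sections on level \(j_0\) of all elements of \(P^2\) lie in \(\mathcal N\). Then the sections on level \(j_0\) of elements of \(P^{2k}\) lie in \(P^k\). By induction, the sections of elements of \(B(n)\) on level \(j_0\lceil\log n\rceil\) lie in \(P\).
\end{proof}

We next recall the groups of \cite{Grigorchuk84}, most of which are not self-similar. Let \(X=\{0,1\}\), let \(\omega=\omega_1\omega_2\cdots\in\{0,1,2\}^{\N}\), and write \(\sigma\) for the shift. The group \(G_\omega\) is generated by the automorphism \(\mathsf a\) that changes the first letter of a word, together with \(\mathsf b_\omega\), \(\mathsf c_\omega\) and \(\mathsf d_\omega\). For \(\mathsf x\in\{\mathsf b,\mathsf c,\mathsf d\}\), the automorphism \(\mathsf x_\omega\) fixes the first level and has section \(\mathsf x_{\sigma\omega}\) at \(1\). Its section at \(0\) is trivial when \((\mathsf x,\omega_1)\) is \((\mathsf d,0)\), \((\mathsf c,1)\) or \((\mathsf b,2)\), and is \(\mathsf a\) otherwise.

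\begin{lemma}\label{lem:omega}
If \(g\in G_\omega\) and \(|g|\leq2^j\), then every section of \(g\) on level \(j\) has length at most \(1\) in \(G_{\sigma^j\omega}\). In particular, \(G_\omega\) is shallow.
\end{lemma}

\begin{proof}
The set \(\{1,\mathsf b_\omega,\mathsf c_\omega,\mathsf d_\omega\}\) is a subgroup, so a geodesic word of length \(n\) has at most \(\lceil n/2\rceil\) letters other than \(\mathsf a\). Each of these contributes at most one generator of \(G_{\sigma\omega}\) to a given section on the first level, and \(\mathsf a\) contributes nothing. The result follows by induction on \(j\).
\end{proof}

We can now compare the growth functions of all of these groups.

\begin{theorem}\label{thm:shallow}
Let \(G\leq\Aut(X^*)\) be a non-trivial shallow group, such as a non-trivial finitely generated subgroup of a contracting self-similar group, or a group \(G_\omega\). Then there is a constant \(C\) such that for all \(n\geq4\),
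\[
  \Lambda(\log n)^{-C}\log\beta_G(n)\leq\log\tau_G(n)\leq\log\xi_G(n)\leq\log\beta_G(n).
\]
In particular, \(\tau_G\), \(\xi_G\) and \(\beta_G\) have the same lower exponent and the same upper exponent. So does \(\alpha_G\), if every automorphism of \(G\) is induced by conjugation in \(\Aut(X^*)\).
\end{theorem}

\begin{proof}
The examples are shallow by Lemmas \ref{lem:contracting} and \ref{lem:omega}. Let \(S=B(\lfloor n/2\rfloor)\) and \(L=\log|S|\geq1\). We have \(SS^{-1}\subseteq B(n)\subseteq S^3\), and so \(L\geq\frac13\log\beta_G(n)\). As \(G\) is shallow, Theorem \ref{thm:sets} applies to \(S\) with \(qd^j\) bounded by a polynomial in \(n\), and hence with \(\kappa=O(\log n)\). This gives the first inequality. The remaining statements follow from Remark \ref{rmk:compare} and the fact that \(\Lambda(\log n)=n^{o(1)}\).
\end{proof}

Gap theorems for standard growth now pass to conjugacy growth. Note that every group of automorphisms of the binary tree is residually a finite \(2\)-group.

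\begin{cor}\label{cor:gap}
Let \(G\) be shallow and residually a finite \(p\)-group, for some prime \(p\). Then either \(G\) is virtually nilpotent, or the lower exponent of \(\xi_G\) is at least \(1/2\).
\end{cor}

\begin{proof}
By \cite{Grigorchuk89}, a finitely generated group that is residually a finite \(p\)-group is either virtually nilpotent or satisfies \(\exp(n^{1/2})\preccurlyeq\beta_G\). Now apply Theorem \ref{thm:shallow}.
\end{proof}

\section{The first Grigorchuk group}\label{sec:grig}

The first Grigorchuk group \(\Gr\) is \(G_\omega\) for \(\omega=012012\cdots\). It is self-similar: its generators \(\mathsf b\), \(\mathsf c\) and \(\mathsf d\) have first level sections \((\mathsf a,\mathsf c)\), \((\mathsf a,\mathsf d)\) and \((1,\mathsf b)\), respectively. We write \(\St(j)\) for the subgroup of \(\Gr\) fixing \(X^j\) pointwise.

\subsection{Background}

We need the following results on the growth of \(\Gr\). Parts (1) and (2) are due to Bartholdi \cite{Bartholdi}, and part (3) to Erschler and Zheng \cite{EZ}. As in the introduction, \(\lambda\) is the positive root of \(x^3-x^2-2x-4\), and \(\theta=1/\log\lambda\).

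\begin{theorem}\label{thm:known}
The following hold.
\begin{enumerate}
  \item There are positive weights on the generators of \(\Gr\) and a constant \(C\) such that the weighted word length satisfies \(\lVert g|_0\rVert+\lVert g|_1\rVert\leq(2/\lambda)\lVert g\rVert+C\) for all \(g\in\Gr\).
  \item There is a constant \(C\) such that \(\log\beta_{\Gr}(n)\leq Cn^\theta\) for all \(n\geq1\).
  \item We have \(\log\log\beta_{\Gr}(n)/\log n\to\theta\) as \(n\to\infty\).
\end{enumerate}
\end{theorem}

For automorphic growth we also use the following; see \cite{GrigorchukSidki,LN}.

\begin{theorem}\label{thm:spatial}
Every automorphism of \(\Gr\) is induced by conjugation in \(\Aut(X^*)\).
\end{theorem}

\subsection{Conjugacy growth of \texorpdfstring{\(\Gr\)}{G}}

The exponents can now be read off.

\begin{theorem}\label{thm:grig}
The conjugacy growth and the automorphic growth of \(\Gr\) are both of the form \(\exp(n^{\theta+o(1)})\).
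\end{theorem}

\begin{proof}
Combine Theorem \ref{thm:shallow} with Theorems \ref{thm:known}(3) and \ref{thm:spatial}.
\end{proof}

In passing, this shows that intermediate automorphic growth occurs, which was asked in \cite[Section 8]{EEL}.

The loss in Theorem \ref{thm:shallow} grows with \(n\). For \(\Gr\) we can replace it with a loss that depends only on how far \(\log\beta_{\Gr}(n)\) falls short of \(n^\theta\). To do this, we show that little information about a ball lies far below level \(\theta\log n\).

\begin{lemma}\label{lem:deep}
There is a constant \(C_0\) such that for all integers \(n\geq1\) and \(t\geq0\),
\[
  \log\bigl|B(2n)\cap\St(\lceil\theta\log n\rceil+t)\bigr|\leq C_0\,n^\theta\,2^{-(1-\theta)t}.
\]
\end{lemma}

\begin{proof}
Let \(i=\lceil\theta\log n\rceil\), so that \(n\leq\lambda^i\) and \(2^i\leq2n^\theta\). Iterating Theorem \ref{thm:known}(1) gives
\[
  \sum_{v\in X^i}\lVert g|_v\rVert\leq(2/\lambda)^i\lVert g\rVert+C2^i .
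\]
So there is a constant \(C_1\) such that the sections on level \(i\) of any \(g\in B(2n)\) have total length at most \(C_12^i\). If \(g\in\St(i+t)\), then these sections determine \(g\), and they lie in \(\St(t)\).

Every non-trivial \(h\in\St(t)\) has \(|h|>2^{t-3}\). This is clear for \(t<3\). If \(t\geq3\) and \(|h|\leq2^{t-3}\), then by Lemma \ref{lem:omega} the sections of \(h\) on level \(t-3\) have length at most \(1\). They lie in \(\St(3)\), which contains none of the four generators, and so \(h=1\).

Let \(C_2\) be the constant in Theorem \ref{thm:known}(2), and put \(\epsilon=(C_2+1)2^{-(1-\theta)(t-3)}\). For \(\ell>2^{t-3}\) we have \(\epsilon\ell\geq(C_2+1)\ell^\theta\). Hence
\[
  Z=\sum_{h\in\St(t)}2^{-\epsilon|h|}\leq1+\sum_{\ell>2^{t-3}}2^{-\ell^\theta}\leq1+C_32^{-t}
\]
for some constant \(C_3\). The number of \(2^i\)-tuples in \(\St(t)\) of total length at most \(C_12^i\) is at most \(2^{\epsilon C_12^i}Z^{2^i}\). The logarithm of this is at most \(2^i(\epsilon C_1+2C_32^{-t})\), which has the required form.
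\end{proof}

\begin{theorem}\label{thm:refined}
Let \(\Delta(n)=4+n^\theta/\log\beta_{\Gr}(n)\). There is a constant \(C\) such that for all \(n\geq1\),
\[
  \log\tau_{\Gr}(2n)\geq\Lambda(\log\Delta(n))^{-C}\log\beta_{\Gr}(n).
\]
\end{theorem}

\begin{proof}
Let \(t\geq0\) be the least integer with \(C_0n^\theta2^{-(1-\theta)t}\leq\frac12\log\beta_{\Gr}(n)\), so that \(t=O(\log\Delta(n))\). Put \(j=\lceil\theta\log n\rceil+t\). For \(g\in\Aut(X^*)\), let \(\bar g\) be the automorphism that agrees with \(g\) on \(X^j\) and has trivial sections on that level. Let \(S=\{\bar g:g\in B(n)\}\).

If \(g,h\in B(n)\) and \(\bar g=\bar h\), then \(gh^{-1}\in B(2n)\cap\St(j)\). So Lemma \ref{lem:deep} shows that \(L=\log|S|\) is at least \(\frac12\log\beta_{\Gr}(n)\). We apply Theorem \ref{thm:sets} to \(S\), with \(q=1\) and
\[
  \kappa=\log(36\cdot2^j/L)\leq t+\log(144\,\Delta(n))=O(\log\Delta(n)).
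\]
The map \(g\mapsto\bar g\) is an endomorphism of \(\Aut(X^*)\), so it preserves conjugacy, and the image of \(B(2n)\) contains \(SS^{-1}\). Thus \(\tau_{\Gr}(2n)\) is at least the number of conjugacy classes that meet \(SS^{-1}\), and the result follows.
\end{proof}

\begin{cor}\label{cor:exact}
If one of \(\alpha_{\Gr}\), \(\xi_{\Gr}\) and \(\beta_{\Gr}\) is equivalent to \(\exp(n^\theta)\), then all three are.
\end{cor}

\begin{proof}
By Remark \ref{rmk:compare} and Theorems \ref{thm:known}(2) and \ref{thm:spatial}, we have
\[
  \tau_{\Gr}\leq\alpha_{\Gr}\leq\xi_{\Gr}\leq\beta_{\Gr}\preccurlyeq\exp(n^\theta).
\]
The hypothesis therefore implies that \(\exp(n^\theta)\preccurlyeq\beta_{\Gr}\), so \(\Delta\) is bounded. Theorem \ref{thm:refined} then gives \(\exp(n^\theta)\preccurlyeq\tau_{\Gr}\).
\end{proof}

\section{Further questions}

Should the standard growth of \(\Gr\) turn out to be slightly smaller than \(\exp(n^\theta)\), Theorem \ref{thm:refined} would leave room for the conjugacy growth to be smaller still.

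\begin{question}
Are the conjugacy growth and the standard growth of \(\Gr\) equivalent?
\end{question}

For a contracting group of exponential growth, Theorem \ref{thm:shallow} gives conjugacy growth at least \(\exp(n^{1-o(1)})\).

\begin{question}
Does every finitely generated contracting group of exponential growth have exponential conjugacy growth?
\end{question}

Finally, there is a considerable distance between the loss in Theorem \ref{thm:sets} and the loss that Example \ref{ex:odometer} shows to be necessary.

\begin{question}
Does Theorem \ref{thm:sets} hold with \(\Lambda(\kappa)\) replaced by \(\kappa\)?
\end{question}

\end{document}
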